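\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\GKdim}{GKdim}
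\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\CMreg}{CMreg}
\newcommand{\D}{\mathsf{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfl}{\mathfrak{l}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}

\title{Uniform Artin--Rees bounds and rationality of trace series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected graded algebra whose trivial module has finite Betti numbers. Suppose that the high syzygies of all graded $A$-modules satisfy the Artin--Rees lemma with one constant. We prove that the trace series of every graded endomorphism of $A$ is a rational function. The same holds for modules whose first few syzygies are finitely generated, with a denominator that does not depend on the module. In characteristic zero this gives a Hilbert--Serre theorem that needs no chain condition, no $\chi$ condition and no bound on global dimension. We give three criteria for the hypothesis and show that it makes weighted Tor-regularities finite. In every characteristic we obtain a Grothendieck--Serre formula for traces over all noetherian algebras with a balanced dualizing complex.
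\end{abstract}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{16W50, 16E05, 16E65, 16P90}
\keywords{Trace series, Hilbert series, Artin--Rees lemma, weighted Tor-regularity, local cohomology, Gelfand--Kirillov dimension}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Fix a field $\Bbbk$ and a connected graded $\Bbbk$-algebra $A$. Let $g$ be a graded algebra endomorphism of $A$ and $M$ a finitely generated graded right $A$-module. A degree-preserving linear map $f:M\to M$ is \emph{$g$-linear} if $f(xa)=f(x)g(a)$ for all $x\in M$ and $a\in A$. Its \emph{trace series} is
\[
\Tr_M(f,t)=\sum_{n}\tr(f|M_n)\,t^n .
\]
In characteristic zero, the trace series of the identity is the Hilbert series $h_M(t)$. These series are rational when $A$ is commutative and finitely generated, and also when $\Bbbk$ and $M$ have finite free resolutions. The first proof is an induction on central elements and the second is an Euler characteristic count. A general noncommutative algebra allows neither.

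Some hypothesis is needed. Govorov \cite{Gov} proved that finitely presented monomial algebras have rational Hilbert series, but Shearer \cite{She} found a finitely presented algebra that does not. Rationality was proved for noetherian PI algebras by Lorenz \cite{Lo} and for universally coherent algebras by Piontkovski \cite{Pi}. For a general noetherian algebra, Stephenson and Zhang \cite{StZ} showed that the growth is subexponential. It is unknown whether the Hilbert series must be rational, or even whether the Gelfand--Kirillov dimension must be finite. Trace series were studied by Jing and Zhang \cite{JiZ}. Their rationality, together with a formula relating them to local cohomology, was singled out by J{\o}rgensen and Zhang \cite{JoZ} as a working hypothesis in noncommutative invariant theory, and was verified there for special classes of algebras.

A parallel problem concerns the numbers $t_i(M)=\deg\Tor_i^A(M,\Bbbk)$. Kirkman, Won and Zhang \cite{KWZ} introduced the weighted Tor-regularity
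\[
\Torreg_\xi(M)=\sup_{i}\{t_i(M)-\xi i\},\qquad \xi\in\mathbb{R}.
\]
They proved that $\Torreg_\xi(\Bbbk)<\infty$ for large $\xi$ when $A$ is finite over a noetherian algebra of finite global dimension, and asked for a natural condition on $A$ that ensures such finiteness \cite[Proposition 5.8 and Question 5.5]{KWZ}. We show that one condition on syzygies controls both problems.

Throughout, each $\Tor_i^A(\Bbbk,\Bbbk)$ is assumed to be finite dimensional. This is automatic if $A$ is noetherian on either side.

\begin{definition}
\label{def0.1}
Let $d,h\geq 0$ be integers. The algebra $A$ \emph{satisfies $\AR(d,h)$} if, for every exact sequence of graded right modules
\[
0\to K\to F_{d+1}\to\cdots\to F_1\to F_0
\]
with all $F_i$ free, one has
\[
K\cap F_{d+1}A_{\geq n+h}\subseteq KA_{\geq n}\qquad\text{for all }n\geq 0 .
\]
We call $A$ \emph{uniformly Artin--Rees} if it satisfies $\AR(d,h)$ for some $d$ and $h$.
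\end{definition}

The condition is borrowed from commutative algebra. Eisenbud and Huneke \cite{EH} asked for Artin--Rees bounds that are uniform along a free resolution. Aberbach, Hosry and Striuli \cite{AHS} proved that one bound serves for all high syzygies over a commutative noetherian local ring.

A module has \emph{type $\FP_n$} if it has a free resolution whose terms in homological degrees $\leq n$ are finitely generated. Here is our main result.

\begin{theorem}[Theorem \ref{thm3.4}]
\label{thm0.2}
Suppose that $A$ satisfies $\AR(d,h)$, and let $g$ be a graded endomorphism of $A$. There are $q_0,\dots,q_\rho\in\Bbbk$, not all zero, such that for every right module $M$ of type $\FP_{d+1}$ and every $g$-linear map $f:M\to M$,
\[
\sum_{n=0}^{\rho}q_n\tr(f|M_{a+n})=0
\qquad\text{whenever}\quad a\geq h+\max_{0\leq i\leq d+1}t_i(M).
\]
In particular, the series $\Tr_M(f,t)$ are rational functions with a common denominator.
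\end{theorem}

The field is arbitrary. The algebra need not be noetherian or coherent, it may grow exponentially, and no duality is assumed.

\begin{corollary}[Corollary \ref{cor3.5}]
\label{cor0.3}
Suppose that $\operatorname{char}\Bbbk=0$ and that $A$ is uniformly Artin--Rees. Then $h_A(t)$ is rational, and so is the multivariable Hilbert series for any $\mathbb{Z}^m$-grading that refines the given one. If $A$ is also right noetherian, then every finitely generated graded right module has an eventually quasi-polynomial Hilbert function and finite integral GK dimension.
\end{corollary}

Write $\cd(A)$ for the cohomological dimension of the local cohomology functor on graded left modules. It is finite for every uniformly Artin--Rees algebra, and the first two parts of the next theorem are partial converses. A module has \emph{width at most $w$} if it has a presentation in which the degrees of all generators and relations lie in one interval of length $w$.

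\begin{theorem}
\label{thm0.4}
Each of the following conditions implies that $A$ is uniformly Artin--Rees.
\begin{enumerate}
\item[(1)] {\rm (Theorem \ref{thm2.3})}
There is an integer $D\geq\cd(A)$ such that $\Ext^D_A(\Bbbk,A)$ is finite dimensional and the right modules $\Ext^j_A(\Bbbk,A)$, $j<D$, have type $\FP_\infty$.
\item[(2)] {\rm (Proposition \ref{pro2.5})}
$A$ is a graded Hopf algebra and $\cd(A)<\infty$.
\item[(3)] {\rm (Proposition \ref{pro2.6})}
There are $d,r,w$ such that every finitely presented right module has a $(d+1)$st syzygy that is a summand of an $r$-step extension of direct sums of modules of width at most $w$.
\end{enumerate}
\end{theorem}

The $\FP_\infty$ assumption in (1) is automatic when $A$ is right noetherian. So (1) asks for one finite dimensional Ext group, whereas the $\chi$ condition of Artin and Zhang \cite{AZ} asks for all of them. When $\chi$ does hold, the recurrence in Theorem \ref{thm0.2} can be continued to all degrees. This proves the formula assumed in \cite{JoZ}.

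\begin{theorem}[Theorem \ref{thm4.1}]
\label{thm0.5}
Let $A$ be noetherian with a balanced dualizing complex, and let $g$ be a graded automorphism of $A$. For every $g$-linear endomorphism $f$ of a finitely generated graded module $M$,
\[
\Tr_M(f,t)=\sum_i(-1)^i\Tr_{H^i_\fm(M)}\bigl(H^i_\fm(f),t\bigr),
\]
in the sense that the two sides are the expansions at $0$ and at $\infty$ of one rational function.
\end{theorem}

The connection with weighted regularity is elementary. If $A$ satisfies $\AR(d,h)$, then $\Torreg_h(M)$ is determined by $t_0(M),\dots,t_{d+1}(M)$; see Proposition \ref{pro2.2}. The consequences for the questions in \cite{KWZ} are recorded in Corollary \ref{cor4.3}.

\begin{remark}
\label{rem0.6}
\begin{enumerate}
\item[(1)]
The idea of reading an Euler characteristic as a trace on a finite dimensional Hochschild group is not new. For smooth proper dg algebras it underlies the Riemann--Roch and Lefschetz formulas of Shklyarov \cite{Shk} and Lunts \cite{Lu}; see also \cite{TV,Ta} on numerical Grothendieck groups. Here the category of graded modules modulo torsion may be neither smooth nor proper. The Artin--Rees bound lets us replace it by one finite dimensional algebra and one bounded complex of bimodules.
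\item[(2)]
We do not prove that every noetherian algebra is uniformly Artin--Rees. Thus \cite[Question 5.5(1)]{KWZ} and the rationality problem for arbitrary noetherian algebras remain open. In characteristic $p$, Theorem \ref{thm0.2} gives information about Hilbert functions only modulo $p$.
\end{enumerate}
\end{remark}

Section \ref{sec1} fixes notation and sets up traces for bimodules. Section \ref{sec2} studies the Artin--Rees condition and proves Theorem \ref{thm0.4}. The main theorem is proved in Section \ref{sec3} and Theorem \ref{thm0.5} in Section \ref{sec4}. Section \ref{sec5} contains examples and questions.

\section{Preliminaries}
\label{sec1}

\begin{hypothesis}
\label{hyp1.1}
$A$ is a connected graded $\Bbbk$-algebra and $\Tor_i^A(\Bbbk,\Bbbk)$ is finite dimensional for every $i$.
\end{hypothesis}

We assume this from now on. It implies that $A$ is finitely generated and that finite dimensional modules have type $\FP_\infty$. So does every submodule of finite codimension in a finitely generated free module.

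All $A$-modules are graded, and $Y(n)_j=Y_{n+j}$. We write $Y'$ for the graded vector space dual and $\deg Y$ for the supremum of the degrees in which $Y$ is nonzero. The symbol $\Hom_A$ denotes maps of internal degree zero, while $\underline{\Hom}_A$ and $\Ext_A$ include all internal degrees. Complexes are indexed cohomologically unless subscripts are used, and $\tau_{\leq d}$ is the canonical truncation. The derived category of graded left modules is $\D(A)$.

Put $\fm=A_{\geq1}$ and $T_n=A/A_{\geq n}$. The local cohomology of a left module $Y$ is
\[
H^i_\fm(Y)=\varinjlim_n\Ext^i_A(T_n,Y),
\]
and $\cd(A)$ is the supremum of those $i$ for which $H^i_\fm\neq0$. We often use the following estimate, which is proved by filtering $Y$ by degree. If $M$ is a right module and $Y$ is a finite dimensional left module, then
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\deg\Tor^A_i(M,Y)\leq t_i(M)+\deg Y .
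\end{equation}

Suppose that $U$ is a complex of vector spaces with finite dimensional total cohomology, and that $v$ is an endomorphism of $U$ or of $H^*(U)$. We write
\[
\Lef(v)=\sum_i(-1)^i\tr\bigl(v|H^i(U)\bigr).
\]

For the rest of this section, $\Lambda$ is a finite dimensional algebra and $\Lambda^e=\Lambda\otimes\Lambda^{\op}$. Let $C$ be a bounded complex of finitely generated projective left $\Lambda$-modules. For a complex $X$ of $\Lambda$-bimodules, put
\[
X\langle C\rangle=\Hom_\Lambda(C,X\otimes_\Lambda C).
\]
This functor of $X$ is exact and preserves quasi-isomorphisms, so it is defined on the derived category $\D(\Lambda^e)$. If $U$ is a complex of right $\Lambda$-modules, then $\End_\Bbbk(U)$ is a complex of bimodules via $(\lambda x\mu)(u)=x(u\lambda)\mu$, and
\[
\End_\Bbbk(U)\langle C\rangle=\End_\Bbbk(U\otimes_\Lambda C).
\]

Let $\Lambda'=\Hom_\Bbbk(\Lambda,\Bbbk)$. Choose dual bases $(c_{i\alpha},c_{i\alpha}^\vee)$ for the projective modules $C^i$. For $y\in\Lambda'\langle C\rangle$ of degree zero, define
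\[
\str_C(y)=\sum_{i,\alpha}(-1)^i\bigl((1\otimes c_{i\alpha}^\vee)(y(c_{i\alpha}))\bigr)(1).
\]
Evaluation at $1$ vanishes on $[\Lambda,\Lambda']$, so this trace is cyclic and vanishes on coboundaries. It therefore defines a linear map $\str_C:H^0(\Lambda'\langle C\rangle)\to\Bbbk$.

\begin{lemma}
\label{lem1.2}
Let $U$ be a complex of right $\Lambda$-modules with finite dimensional total cohomology. There is a morphism $\tr_U:\End_\Bbbk(U)\to\Lambda'$ in $\D(\Lambda^e)$ such that
\[
\str_C\bigl(\tr_U\langle C\rangle(v)\bigr)=\Lef(v)
\]
for every $C$ as above and every $v\in H^0\End_\Bbbk(U\otimes_\Lambda C)$.
\end{lemma}

\begin{proof}
A quasi-isomorphism $U_1\to U_2$ gives quasi-isomorphisms of bimodule complexes
\[
\End_\Bbbk(U_1)\to\Hom_\Bbbk(U_1,U_2)\leftarrow\End_\Bbbk(U_2).
\]
After applying $\langle C\rangle$, corresponding classes induce conjugate maps on cohomology. Hence we may assume that $U$ is a bounded complex of finite dimensional modules.

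For $x\in\End_\Bbbk(U)$ of degree zero, put
\[
\tr_U(x)(\lambda)=\sum_j(-1)^j\tr\bigl(U^j\to U^j,\ u\mapsto x(u)\lambda\bigr),
\]
and let $\tr_U$ vanish in all other degrees. Cyclicity of the ordinary trace shows that $\tr_U$ is a map of complexes of bimodules.

It remains to see that $\str_C\circ\tr_U\langle C\rangle$ is the alternating sum of the traces on the spaces $U^j\otimes_\Lambda C^i$. Only diagonal blocks contribute, so we may consider one pair $(i,j)$. The assertion is immediate when $C^i$ is free, and it passes to direct summands. For a cocycle $v$, this alternating sum equals $\Lef(v)$.
\end{proof}

\section{The uniform Artin--Rees condition}
\label{sec2}

We begin by turning Definition \ref{def0.1} into a factorization property. Set
\[
L_n=A_{\geq n}(n)\qquad(n\geq0).
\]
This left module is concentrated in nonnegative degrees. Let $P_n$ be the subcomplex of its minimal free resolution formed by the terms in homological degrees $0,\dots,d$.

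For $n\geq1$ we have $\Tor_i^A(\Bbbk,A_{\geq n})\cong\Tor_{i+1}^A(\Bbbk,T_n)$. By \eqref{E1.1.1}, the generators of every $P_n$ therefore have degrees in the fixed interval
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
[0,b],\qquad\text{where}\quad b=\max_{0\leq i\leq d+1}t_i(\Bbbk).
\end{equation}

\begin{lemma}
\label{lem2.1}
The following are equivalent.
\begin{enumerate}
\item[(1)] $A$ satisfies $\AR(d,h)$.
\item[(2)] The map $\Tor^A_{d+2}(M,T_{n+h})\to\Tor^A_{d+2}(M,T_n)$ is zero for all right modules $M$ and all $n\geq0$.
\item[(3)] For every $n\geq 0$, the inclusion $(L_n)_{\geq h}\to L_n$ factors in $\D(A)$ through the augmentation $P_n\to L_n$.
\end{enumerate}
These conditions are preserved by extension of the base field, and they imply $\cd(A)\leq d+1$.
\end{lemma}

\begin{proof}
(1) $\Leftrightarrow$ (2) In the situation of Definition \ref{def0.1}, let $M=\coker(F_1\to F_0)$. Every right module arises in this way. Dimension shifting gives
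\[
\Tor^A_{d+2}(M,T_n)\cong(K\cap F_{d+1}A_{\geq n})/KA_{\geq n},
\]
compatibly with the maps $T_{n+h}\to T_n$.

(2) $\Leftrightarrow$ (3) Condition (2) says that the inclusion $(L_n)_{\geq h}\to L_n$ induces zero on $\Tor^A_{d+1}(M,-)$. This follows from (3), because $P_n$ is a free complex of length $d$.

Conversely, assume (2) and let $J$ be the $(d+1)$st syzygy of $L_n$. There is a distinguished triangle
\[
P_n\to L_n\to J[d+1]\to P_n[1].
\]
Since $J$ is locally finite, $\Ext_A^{d+1}(-,J)\cong\Tor^A_{d+1}(J',-)'$. Hence the composite $(L_n)_{\geq h}\to L_n\to J[d+1]$ is zero, which gives (3).

Condition (3) is visibly preserved by field extension. It also shows that the maps $\Ext^i_A(T_n,Y)\to\Ext_A^i(T_{n+h},Y)$ vanish for all $i\geq d+2$ and all $Y$. Thus $\cd(A)\leq d+1$.
\end{proof}

\begin{proposition}
\label{pro2.2}
Suppose that $A$ satisfies $\AR(d,h)$, and let $M$ be a right module. Then $t_i(M)\leq t_{i-1}(M)+h$ for all $i\geq d+2$. Consequently,
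\[
\Torreg_\xi(M)=\max_{0\leq i\leq d+1}\{t_i(M)-\xi i\}\qquad\text{for all }\xi\geq h .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem2.1}(2), with $n=1$, to the syzygies of $M$. It shows that $\Tor^A_i(M,T_{h+1})\to\Tor^A_i(M,\Bbbk)$ is zero for $i\geq d+2$. So $\Tor^A_i(M,\Bbbk)$ embeds in $\Tor^A_{i-1}(M,\fm/A_{\geq h+1})$. Now use \eqref{E1.1.1}.
\end{proof}

We turn to the three criteria in Theorem \ref{thm0.4}. Write $W^j$ for the right module $\Ext^j_A({}_A\Bbbk,{}_AA)$.

\begin{theorem}
\label{thm2.3}
Let $D\geq\cd(A)$ be an integer. Suppose that $W^D$ is finite dimensional and that $W^j$ has type $\FP_\infty$ for all $j<D$. Then $A$ satisfies $\AR(d,h)$ for $d=\max\{D-1,0\}$ and some $h$.
\end{theorem}

\begin{proof}
Let $F$ be the minimal bimodule resolution of $A$, so that $F_i=A\otimes\Tor_i^A(\Bbbk,\Bbbk)\otimes A$. Then $F^{(m)}=F\otimes_AT_m$ is a resolution of $T_m$ by finitely generated free left modules. Put
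\[
G_m=\underline{\Hom}_A(F^{(m)},A),\qquad G=\bigcup_mG_m .
\]
These are complexes of flat right modules in nonnegative cohomological degrees. For every left module $Y$ we have $H^i(G\otimes_AY)=H^i_\fm(Y)$. Moreover, $H^j(G_{m+1}/G_m)$ is a finite direct sum of copies of $W^j(m)$. Set
\[
X_m=\tau_{\leq D}G_m,\qquad X=\tau_{\leq D}G=\bigcup_mX_m .
\]

\medskip
\noindent\textbf{Claim 1.} \emph{For every left module $Y$, the natural map $X\otimes^L_AY\to G\otimes_AY$ is a quasi-isomorphism.}

\medskip
Let $Z^i\subseteq G^i$ be the module of cocycles. Since $G$ is exact above degree $D$, the sequences
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
0\to Z^i\to G^i\to Z^{i+1}\to0
\end{equation}
are exact for $i\geq D$. If $i\geq D+2$, then $G^{i-2}\to G^{i-1}\to G^i\to Z^{i+1}\to 0$ begins a flat resolution. Hence
\[
\Tor_1^A(Z^{i+1},Y)=H^{i-1}_\fm(Y)=0
\]
for all $Y$, and $Z^{i+1}$ is flat. By descending induction using \eqref{E2.3.1}, $Z^i$ is flat for every $i\geq D$. So $X$ is a bounded complex of flat modules, and $G/X$ is spliced from short exact sequences of flat modules. The claim follows.

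\medskip
\noindent\textbf{Claim 2.} \emph{There is an $h\geq0$ such that $H^0\bigl((X_{m+1}/X_m)\otimes^L_AT_n\bigr)_0=0$ whenever $m\geq n+h$.}

\medskip
The complex $X_{m+1}/X_m$ agrees with $G_{m+1}/G_m$ below degree $D$. In degree $D$ it is a submodule of the cocycles of $G_{m+1}/G_m$, and above degree $D$ it is zero. Therefore its cohomology $H^j$ is a direct sum of copies of $W^j(m)$ if $j<D$, and is a submodule of such a sum if $j=D$.

Choose $h\geq 0$ with $h\geq t_j(W^j)$ for all $j<D$ and $h\geq\deg W^D+t_D(\Bbbk)$. Filtering $H^D$ by degree, we find that $t_j(H^j)\leq h-m$ for all $0\leq j\leq D$. By \eqref{E1.1.1},
\[
\deg\Tor_j^A(H^j,T_n)\leq h-m+n-1<0\qquad\text{if } m\geq n+h.
\]
The group $H^0((X_{m+1}/X_m)\otimes^L_AT_n)$ is filtered by subquotients of these Tor groups. This proves the claim.

\medskip
Now fix $n\geq1$ and let $m=n+h$. By the two claims, the map
\[
H^0(X_m\otimes_AF^{(n)})_0\longrightarrow H^0(X\otimes^L_AT_n)_0=H^0_\fm(T_n)_0=(T_n)_0
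\]
is surjective. Choose a cocycle $z$ that maps to $1$. As
\[
z\in\bigoplus_{i=0}^DX_m^i\otimes_AF_i^{(n)}\subseteq\bigoplus_{i=0}^D\underline{\Hom}_A\bigl(F^{(m)}_i,F_i^{(n)}\bigr),
\]
it is a chain map $F^{(m)}\to F^{(n)}$ that vanishes in homological degrees greater than $D$. By the choice of $z$, it lifts the projection $T_m\to T_n$. So this projection induces zero on $\Tor_i^A(M,-)$ for all $i>D$ and all $M$. The result follows from Lemma \ref{lem2.1}.
\end{proof}

\begin{corollary}
\label{cor2.4}
Let $A$ be right noetherian with $\cd(A)<\infty$. If $W^D$ is finite dimensional for a single $D\geq\cd(A)$, then $A$ is uniformly Artin--Rees. In particular, every noetherian connected graded algebra with a balanced dualizing complex is uniformly Artin--Rees.
\end{corollary}

\begin{proof}
Each $W^j$ is a cohomology module of a complex of finitely generated free right modules, so it has type $\FP_\infty$. If $A$ has a balanced dualizing complex, then $\cd(A)<\infty$ and all $W^j$ are finite dimensional, by \cite[Theorem 6.3]{VdB}.
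\end{proof}

For Hopf algebras no assumption on the modules $W^j$ is needed.

\begin{proposition}
\label{pro2.5}
Suppose that $A$ is a graded Hopf algebra. Then $A$ is uniformly Artin--Rees if and only if $\cd(A)<\infty$.
\end{proposition}

\begin{proof}
One implication is part of Lemma \ref{lem2.1}. For the other, let $c=\cd(A)$. Truncating a free resolution of $\Bbbk$ gives a triangle $P\to\Bbbk\to J[c+1]\to P[1]$, where $P$ is a free complex of length $c$. Since $H^{c+1}_\fm(J)=0$, the class of $\Bbbk\to J[c+1]$ vanishes in $\Ext^{c+1}_A(T_h,J)$ for some $h\geq1$. Thus $T_h\to\Bbbk$ factors through $P$ in $\D(A)$.

Give tensor products over $\Bbbk$ the diagonal action. For degree reasons, $1\mapsto1\otimes1$ defines a map $T_{n+h}\to T_h\otimes T_n$. Its composite with $T_h\otimes T_n\to\Bbbk\otimes T_n$ is the projection $T_{n+h}\to T_n$. So the projection factors through $P\otimes T_n$, which is again a free complex of length $c$. Lemma \ref{lem2.1}(2) therefore holds with $d=c$.
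\end{proof}

\begin{proposition}
\label{pro2.6}
Let $d,r,w$ be as in Theorem {\rm\ref{thm0.4}(3)}. Then $A$ satisfies $\AR(d,rw)$.
\end{proposition}

\begin{proof}
Let $\mathcal{C}_h$ be the class of right modules $N$ for which $\Tor^A_1(N,T_{n+h})\to\Tor^A_1(N,T_n)$ is zero for every $n$. It is closed under direct sums and summands. Since $\Tor_1$ is half exact, an extension of a module in $\mathcal{C}_h$ by a module in $\mathcal{C}_{h'}$ lies in $\mathcal{C}_{h+h'}$.

Suppose that $N=F/K$, where $F$ is free and both $F$ and $K$ are generated in degrees in $[e,e+w]$. Then
\[
K\cap FA_{\geq n+w}\subseteq K_{\geq e+n+w}\subseteq KA_{\geq n},
\]
so $N\in\mathcal{C}_w$. It follows that Lemma \ref{lem2.1}(2) holds with $h=rw$ for all finitely presented $M$. It then holds for all $M$, because Tor commutes with filtered colimits.
\end{proof}

\section{Recurrences for traces}
\label{sec3}

In this section $A$ satisfies $\AR(d,h)$ and $g$ is a graded endomorphism of $A$. We construct a finite dimensional vector space $V$ and linear forms $\ell_0,\ell_1,\dots$ on it, depending only on $A$ and $g$. We then show that, for large $a$, the whole sequence $n\mapsto\tr(f|M_{a+n})$ is obtained by evaluating these forms at one vector.

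For a complex $Y$ of left modules, let ${}_gY$ be $Y$ with the action restricted along $g$. With $b$ as in \eqref{E2.0.1}, put
\[
E=\bigoplus_{j=0}^bA(-j),\qquad\Lambda=\Hom_A(E,E)^{\op}.
\]
Then $\Lambda$ is a finite dimensional algebra and $E$ is an $(A,\Lambda)$-bimodule. By \eqref{E2.0.1},
\[
P_n=E\otimes_\Lambda C_n,\qquad\text{where}\quad C_n=\Hom_A(E,P_n).
\]
Here $C_n$ is a complex of finitely generated projective left $\Lambda$-modules in cohomological degrees $-d,\dots,0$.

The subbimodule $E_{\geq h}$ has type $\FP_\infty$ over $A$. As $\Lambda$ is finite dimensional, $E_{\geq h}$ has a resolution $R$ by finitely generated free graded $A\otimes\Lambda^{\op}$-modules. Let $\pi:R\to E$ be the induced map. The complex $R\otimes_\Lambda C_n$ is a projective resolution of $(P_n)_{\geq h}$. Define
\[
\mathcal{H}=\Hom_A(R,{}_gE),\qquad B=\tau_{\leq d}\mathcal{H},\qquad
V=\Hom_{\D(\Lambda^e)}(B,\Lambda').
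\]
The complex $\mathcal{H}$ consists of finite dimensional $\Lambda$-bimodules in nonnegative degrees. So $B$ is bounded and $V$ is finite dimensional. Note also that
\[
\mathcal{H}\langle C_n\rangle=\Hom_A(R\otimes_\Lambda C_n,{}_gP_n).
\]

Write $K_n=(L_n)_{\geq h}=A_{\geq n+h}(n)$. We use the following maps:
\begin{itemize}
\item the inclusion $j_n:K_n\to A(n)$;
\item the composite $\epsilon_n:P_n\to L_n\subseteq A(n)$;
\item the map $\pi_n=\pi\otimes1:R\otimes_\Lambda C_n\to P_n$;
\item the composite $e_n:R\otimes_\Lambda C_n\to(P_n)_{\geq h}\to K_n$;
\item the $A$-linear map $\gamma_n:K_n\to{}_gK_n$ given by $g$.
\end{itemize}
By Lemma \ref{lem2.1}(3), we may choose $s_n:K_n\to P_n$ in $\D(A)$ so that
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
\epsilon_ns_n=j_n .
\end{equation}
By construction we also have
\begin{equation}
\label{E3.0.2}\tag{E3.0.2}
j_ne_n=\epsilon_n\pi_n .
\end{equation}

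\begin{lemma}
\label{lem3.1}
There is a class $u_n\in H^0(B\langle C_n\rangle)$ whose image in $H^0(\mathcal{H}\langle C_n\rangle)$ is the morphism
\[
({}_gs_n)\,\gamma_n\,e_n:\ R\otimes_\Lambda C_n\longrightarrow{}_gP_n .
\]
\end{lemma}

\begin{proof}
The source is a bounded above complex of projective modules. So the displayed morphism of $\D(A)$ is represented by a chain map and defines a class in $H^0(\mathcal{H}\langle C_n\rangle)$. The cohomology of $\mathcal{H}/B$ lies in degrees $\geq d+1$, and $C_n$ lies in degrees $-d,\dots,0$. Hence $H^0((\mathcal{H}/B)\langle C_n\rangle)=0$, and the class lifts.
\end{proof}

\begin{definition}
\label{def3.2}
For each $n\geq0$ fix such a class $u_n$, and define a linear form
\[
\ell_n:V\to\Bbbk,\qquad\ell_n(\sigma)=\str_{C_n}\bigl(\sigma\langle C_n\rangle(u_n)\bigr).
\]
\end{definition}

The ranks of the complexes $C_n$ are usually unbounded. It is because $d$ and $h$ do not depend on $n$ that all of the forms $\ell_n$ are defined on the same finite dimensional space.

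Case (ii) of the next proposition is used in Section \ref{sec4}.

\begin{proposition}
\label{pro3.3}
Let $N$ be a K-projective complex of graded right modules, let $f:N\to N$ be a $g$-linear chain map, and let $a\in\mathbb{Z}$. Write $N_j$ for the part of $N$ of internal degree $j$. Assume one of the following.
\begin{enumerate}
\item[(i)] $N$ is a free resolution of a module $M$ of type $\FP_{d+1}$, and $a\geq h+t_i(M)$ for $0\leq i\leq d+1$.
\item[(ii)] $N\otimes_A\Bbbk$ is acyclic, and every $N_j$ has finite dimensional total cohomology.
\end{enumerate}
Then there is a $\sigma\in V$ such that $\ell_n(\sigma)=\Lef(f|N_{a+n})$ for all $n\geq0$.
\end{proposition}

\begin{proof}
For a complex $Y$ of left modules, put $\Phi(Y)=(N\otimes_AY)_a$. The functor $\Phi$ preserves quasi-isomorphisms, and $\Phi(A(n))=N_{a+n}$. Since $f$ is $g$-linear, there is a natural transformation
\[
\theta_Y:\Phi({}_gY)\to\Phi(Y),\qquad x\otimes y\mapsto f(x)\otimes y .
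\]
Let $U=\Phi(E)$. It is a complex of right $\Lambda$-modules with finite dimensional total cohomology, and $U\otimes_\Lambda C_n=\Phi(P_n)$. In case (i), the cohomology of $U$ lies in degree $0$ and that of $\Phi(P_n)$ lies in degrees $-d,\dots,0$.

\medskip
\noindent\textbf{Step 1.} Let $Y$ be a finite dimensional left module with $\deg Y<h$. In case (i), \eqref{E1.1.1} shows that the cohomology of $\Phi(Y)$ lies in degrees $\leq-d-2$. In case (ii), $\Phi(Y)$ is acyclic. This applies to $E/E_{\geq h}$ and to $A(n)/K_n$. Consequently, the cones of
\[
\Phi(\pi),\qquad\Phi(\pi_n)=\Phi(\pi)\otimes_\Lambda C_n,\qquad\Phi(j_n)
\]
have cohomology only in degrees $\leq-d-2$ in case (i), and are acyclic in case (ii).

\medskip
\noindent\textbf{Step 2.} Consider the maps of complexes of $\Lambda$-bimodules
\[
\mathcal{H}\xrightarrow{\ \alpha\ }\Hom_\Bbbk(\Phi(R),U)\xleftarrow{\ \pi^*\ }\End_\Bbbk(U),
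\]
where $\alpha(x)=\theta_E\circ\Phi(x)$ and $\pi^*$ is composition with $\Phi(\pi)$. If $Z$ is the cone of $\Phi(\pi)$, then the cone of $\pi^*$ is $\Hom_\Bbbk(Z,U)[1]$. By Step 1, in both cases it has no cohomology in degrees $\leq d$. As $B$ lies in degrees $\leq d$, there is a morphism
\[
\beta:B\to\End_\Bbbk(U)\quad\text{in }\D(\Lambda^e)\qquad\text{with}\quad\pi^*\beta=\alpha|_B .
\]
With $\tr_U$ as in Lemma \ref{lem1.2}, we define $\sigma=\tr_U\circ\beta\in V$.

\medskip
\noindent\textbf{Step 3.} Fix $n$ and let $v=\beta\langle C_n\rangle(u_n)$. This is an endomorphism of $H^*(\Phi(P_n))$, and $\ell_n(\sigma)=\Lef(v)$ by Lemma \ref{lem1.2}.

Write $x_*$ for the map on cohomology induced by $\Phi(x)$. Let $\psi$ be the endomorphism of $H^*(\Phi(K_n))$ induced by $\theta_{K_n}\Phi(\gamma_n)$, that is, by $x\otimes y\mapsto f(x)\otimes g(y)$. Then
\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
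j_{n*}\psi=fj_{n*}.
\end{equation}
The identity $\pi^*\beta=\alpha|_B$, Lemma \ref{lem3.1} and the naturality of $\theta$ give
\begin{equation}
\label{E3.3.2}\tag{E3.3.2}
v\,\pi_{n*}=s_{n*}\,\psi\,e_{n*}.
\end{equation}

Now work in one cohomological degree $i$. In case (i) we may assume $i\geq-d$, since $\Phi(P_n)$ and $N_{a+n}$ have no cohomology in lower degrees. By Step 1, $\pi_{n*}$ and $j_{n*}$ are bijective in degree $i$. From \eqref{E3.3.1}, \eqref{E3.3.2} and \eqref{E3.0.2} we obtain
\[
v=s_{n*}\,j_{n*}^{-1}\,f\,\epsilon_{n*}\qquad\text{on }H^i(\Phi(P_n)).
\]
Cyclicity of the trace and \eqref{E3.0.1} now yield
\[
\tr\bigl(v|H^i(\Phi(P_n))\bigr)
=\tr\bigl(f\,\epsilon_{n*}\,s_{n*}\,j_{n*}^{-1}\bigr)
=\tr\bigl(f|H^i(N_{a+n})\bigr).
\]
Taking the alternating sum over $i$ completes the proof.
\end{proof}

We can now prove Theorem \ref{thm0.2}.

\begin{theorem}
\label{thm3.4}
Let $\rho=\dim_\Bbbk V$. There are $q_0,\dots,q_\rho\in\Bbbk$, not all zero, such that
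\[
\sum_{n=0}^\rho q_n\Lef(f|N_{a+n})=0
\]
for all $N$, $f$ and $a$ as in Proposition {\rm\ref{pro3.3}}. In particular, if $M$ has type $\FP_{d+1}$ and $f:M\to M$ is $g$-linear, then
\[
\sum_{n=0}^{\rho}q_n\tr(f|M_{a+n})=0\qquad\text{for all } a\geq h+\max_{0\leq i\leq d+1}t_i(M).
\]
Thus $q(t)\Tr_M(f,t)$ is a Laurent polynomial, where $q(t)=\sum_nq_nt^{\rho-n}$.
\end{theorem}

\begin{proof}
The $\rho+1$ forms $\ell_0,\dots,\ell_\rho$ on $V$ satisfy a nontrivial relation $\sum q_n\ell_n=0$. Evaluating it at the vector $\sigma$ of Proposition \ref{pro3.3} gives the first assertion.

Given $M$ and $f$, let $N$ be a free resolution of $M$. Regard $f$ as an $A$-linear map from $M$ to its restriction along $g$. By the comparison theorem it lifts to a $g$-linear chain map of $N$, and $\Lef(f|N_j)=\tr(f|M_j)$. This gives the second assertion. Its left side is the coefficient of $t^{a+\rho}$ in $q(t)\Tr_M(f,t)$.
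\end{proof}

\begin{corollary}
\label{cor3.5}
Suppose that $\operatorname{char}\Bbbk=0$ and that $A$ satisfies $\AR(d,h)$.
\begin{enumerate}
\item[(1)] There is a nonzero $q(t)\in\mathbb{Z}[t]$ such that $q(t)h_M(t)\in\mathbb{Z}[t^{\pm1}]$ for every right module $M$ of type $\FP_{d+1}$.
\item[(2)] Suppose that $A$ and $M$ carry an additional compatible $\mathbb{Z}^m$-grading, with $M$ as in {\rm(1)}. Then $\sum_{n,\nu}(\dim M_{n,\nu})x^\nu t^n$ is a rational function of $x_1,\dots,x_m,t$.
\item[(3)] Suppose that $A$ is right noetherian and that $M\neq0$ is finitely generated. Then $\dim M_n$ is a quasi-polynomial for $n\gg0$, and $\GKdim M$ is the order of the pole of $h_M(t)$ at $t=1$. The graded Krull dimension of $M$ is at most $\GKdim M$, and so is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $g$ and $f$ to be identity maps. The traces are then integers. Apply a $\mathbb{Q}$-linear map $\Bbbk\to\mathbb{Q}$ that does not kill every $q_n$, and clear denominators.

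(2) By Lemma \ref{lem2.1} we may extend scalars to $\Bbbk(x_1,\dots,x_m)$. Apply Theorem \ref{thm3.4} with $g$ and $f$ acting by $x^\nu$ in multidegree $\nu$.

(3) By \cite[Theorem 0.1]{StZ}, $A$ has subexponential growth, so $h_M(t)$ converges for $0<|t|<1$. After a shift we may assume that $h_M(t)\in\mathbb{Z}[[t]]$. By (1) and Fatou's lemma, its reduced denominator can be taken in $\mathbb{Z}[t]$ with constant term $1$. Kronecker's theorem shows that all poles are roots of unity, so $\dim M_n$ is eventually a quasi-polynomial. Since its values are nonnegative, the pole at $1$ has the largest order. That order is $\GKdim M$.

Write $q(t)=(1-t)^jp(t)$ with $p(1)\neq0$. If $\GKdim M\leq s$, then
\[
e_s(M)=\lim_{t\to1}(1-t)^sh_M(t)
\]
is a nonnegative element of $p(1)^{-1}\mathbb{Z}$. It is additive on exact sequences, and it is positive exactly when $\GKdim M=s$. So a descending chain of graded submodules of $M$ has only finitely many factors of GK dimension $s$. The bound on Krull dimension follows by induction on $s$.
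\end{proof}

\section{Traces on local cohomology}
\label{sec4}

In this section $A$ is noetherian and has a balanced dualizing complex. This assumption is left-right symmetric, and we write $H^i_\fm$ for local cohomology on either side. We use the following results of Van den Bergh \cite[Corollary 4.8, Theorems 5.1 and 6.3]{VdB}.

The left and right local cohomology complexes of $A$ are isomorphic to one bounded complex of bimodules $\Gamma$, and $\Gamma'$ is the balanced dualizing complex. For complexes $Y$ of left modules and $N$ of right modules, local duality gives
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
\RG_\fm(Y)'\cong(\Gamma\otimes^L_AY)',\qquad
\RG_\fm(N)'\cong(N\otimes^L_A\Gamma)'.
\end{equation}
If $M$ is finitely generated, then each $H^i_\fm(M)'$ is finitely generated, and it is zero for $i\gg0$.

\begin{theorem}
\label{thm4.1}
Let $g$ be a graded automorphism of $A$, and let $f$ be a $g$-linear endomorphism of a finitely generated module $M$. Then
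\[
\Tr_M(f,t)\qquad\text{and}\qquad\sum_i(-1)^i\Tr_{H^i_\fm(M)}\bigl(H^i_\fm(f),t\bigr)
\]
are the expansions of one rational function in $\Bbbk((t))$ and in $\Bbbk((t^{-1}))$, respectively.
\end{theorem}

\begin{proof}
By symmetry we may assume that $M$ is a right module. By Corollary \ref{cor2.4}, the results of Section \ref{sec3} apply to $A$.

Let $I$ be an injective resolution of $M$, and lift $f$ to a $g$-linear chain map of $I$. As $g$ is an automorphism, the lift preserves the torsion subcomplex $\Gamma_\fm(I)$. Let $N$ be a K-projective resolution of $I/\Gamma_\fm(I)$, and lift the induced map, up to homotopy, to a $g$-linear chain map of $N$. We call this map $f$ as well. The long exact cohomology sequence shows that every $N_j$ has finite dimensional total cohomology, and that
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
\Lef(f|N_j)=\tr(f|M_j)-\sum_i(-1)^i\tr\bigl(H^i_\fm(f)|H^i_\fm(M)_j\bigr).
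\end{equation}

We have $\RG_\fm(N)=0$ and $\RG_\fm(\Bbbk)=\Bbbk$. By \eqref{E4.0.1}, $N\otimes^L_A\Gamma=0$ and $\Gamma\otimes^L_A\Bbbk\cong\Bbbk$. Hence
\[
N\otimes^L_A\Bbbk\cong N\otimes^L_A\Gamma\otimes^L_A\Bbbk=0 .
\]
So case (ii) of Proposition \ref{pro3.3} holds for every $a\in\mathbb{Z}$.

By Theorem \ref{thm3.4}, $q(t)$ annihilates the two-sided series $\sum_j\Lef(f|N_j)t^j$. By \eqref{E4.1.1}, the two series in the statement become equal after multiplication by $q(t)$. One product lies in $\Bbbk((t))$ and the other in $\Bbbk((t^{-1}))$, so they are the same Laurent polynomial. Dividing by $q(t)$ proves the theorem.
\end{proof}

Suppose that $A$ is AS Gorenstein of injective dimension $s$ and AS index $\bfl$. Then $H^s_\fm(A)\cong A'(\bfl)$ as left modules, and the other local cohomology modules of $A$ vanish. A graded automorphism $g$ acts on $H^s_\fm(A)$ as a scalar multiple of $(g^{-1})'$. By definition this scalar is $(\hdet g)^{-1}$; see \cite{JoZ}. Recall also from \cite{KWZ} the weighted Castelnuovo--Mumford regularity
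\[
\CMreg_\xi(M)=\sup_i\{\deg H^i_\fm(M)+\xi i\}.
\]

\begin{corollary}
\label{cor4.2}
\begin{enumerate}
\item[(1)] Let $A$ be a noetherian AS Gorenstein algebra of type $(s,\bfl)$ over any field. For every graded automorphism $g$, one has the identity of rational functions
\[
\Tr_A(g,t)=(-1)^s(\hdet g)^{-1}\,t^{-\bfl}\,\Tr_A(g^{-1},t^{-1}).
\]
\item[(2)] Suppose that $\operatorname{char}\Bbbk=0$. Let $M\neq 0$ be finitely generated, with $H^i_\fm(M)=0$ for $i\neq s$. Then
\[
\CMreg_\xi(M)=\deg_th_M(t)+\xi s\qquad\text{for every }\xi,
\]
where $\deg_t$ is the degree of a rational function.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm4.1} with $M=A$ and $f=g$. For (2), take $f$ and $g$ to be identity maps. The expansion of $h_M(t)$ at infinity is then $(-1)^s$ times the Hilbert series of $H^s_\fm(M)$, so $\deg_th_M(t)=\deg H^s_\fm(M)$.
\end{proof}

Finally, we record what Section \ref{sec2} gives for \cite[Questions 5.5(3) and 5.10(2,3)]{KWZ}.

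\begin{corollary}
\label{cor4.3}
There is a weight $\xi$ such that $\Torreg_\xi(M)<\infty$ for every finitely generated module $M$. Hence $\rate(A)<\infty$. If $A$ is generated in degree one, then the Veronese subring $A^{(n)}$ is Koszul for all $n\gg0$. These statements hold in particular for noetherian connected graded PI algebras.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary \ref{cor2.4} and Proposition \ref{pro2.2}. By \cite[Lemma 5.7]{KWZ}, $\rate(A)$ is finite if and only if $\Torreg_\xi(\Bbbk)$ is finite for some $\xi$. If $A$ is generated in degree one, then $A^{(n)}$ is Koszul for $n\geq\rate(A)$ by Backelin's theorem \cite{Ba}. Noetherian connected graded PI algebras have balanced dualizing complexes \cite{YZ}.
\end{proof}

\section{Examples and questions}
\label{sec5}

The first example shows that Hypothesis \ref{hyp1.1} alone does not suffice for our results, even for algebras of subexponential growth.

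\begin{example}
\label{ex5.1}
Let $\operatorname{char}\Bbbk=0$ and let $A$ be the enveloping algebra of the positive Witt algebra. By Goncharova's theorem \cite{Gon}, for $i\geq1$ the space $\Tor^A_i(\Bbbk,\Bbbk)$ is two dimensional, with basis in degrees $(3i^2\pm i)/2$. So Hypothesis \ref{hyp1.1} holds, but $\Torreg_\xi(\Bbbk)=\infty$ for every $\xi$. The Hilbert series $\prod_{n\geq1}(1-t^n)^{-1}$ is not rational. By Propositions \ref{pro2.2} and \ref{pro2.5}, $\cd(A)=\infty$.
\end{example}

The second shows that a uniformly Artin--Rees algebra need have neither finite global dimension nor a balanced dualizing complex.

\begin{example}
\label{ex5.2}
Rogalski and Sierra \cite{RS} constructed a noetherian connected graded algebra $S$ of global dimension $4$ that fails $\chi$. Let $A=S\otimes\Bbbk[z]/(z^2)$ with $\deg z=1$. Then $A$ is noetherian of infinite global dimension. Local cohomology over $A$ can be computed over $S$, so $\cd(A)\leq4$. Moreover, $\Ext^j_A(\Bbbk,A)\cong\Ext_S^j(\Bbbk,S)(-1)$. Thus $A$ fails $\chi$, while Corollary \ref{cor2.4} applies with $D=5$.
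\end{example}

Keeler, Rogalski and Stafford \cite{KRS} remarked that no noetherian connected graded algebra of infinite cohomological dimension seemed to be known.

\begin{question}
\label{que5.3}
Is every noetherian connected graded algebra uniformly Artin--Rees? Is this true at least when $\cd(A)<\infty$?
\end{question}

An affirmative answer to the first part would settle \cite[Questions 5.5(1) and 5.10(1)]{KWZ}. In characteristic zero it would also show that all noetherian connected graded algebras have rational Hilbert series and finite GK dimension.

\begin{question}
\label{que5.4}
Does Corollary \ref{cor3.5} hold in positive characteristic?
\end{question}

In characteristic $p$, Theorem \ref{thm3.4} shows that $\dim M_n$ is eventually periodic modulo $p$. To recover the integers themselves one would presumably need a trace with values in Witt vectors, as in \cite{Ta}.

\begin{thebibliography}{KWZ}

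\bibitem[AHS]{AHS} I.~M. Aberbach, A.~Hosry and J.~Striuli, \emph{Uniform Artin--Rees bounds for syzygies}, Adv. Math. \textbf{285} (2015), 478--496.

\bibitem[AZ]{AZ} M.~Artin and J.~J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[Ba]{Ba} J.~Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, Lecture Notes in Math. \textbf{1183}, Springer, 1986, 79--100.

\bibitem[EH]{EH} D.~Eisenbud and C.~Huneke, \emph{A finiteness property of infinite resolutions}, J. Pure Appl. Algebra \textbf{201} (2005), 284--294.

\bibitem[Gon]{Gon} L.~V. Goncharova, \emph{Cohomology of Lie algebras of formal vector fields on the line}, Funktsional. Anal. i Prilozhen. \textbf{7} (1973), no.~2, 6--14.

\bibitem[Gov]{Gov} V.~E. Govorov, \emph{Graded algebras}, Mat. Zametki \textbf{12} (1972), 197--204.

\bibitem[JiZ]{JiZ} N.~Jing and J.~J. Zhang, \emph{On the trace of graded automorphisms}, J. Algebra \textbf{189} (1997), 353--376.

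\bibitem[JoZ]{JoZ} P.~J{\o}rgensen and J.~J. Zhang, \emph{Gourmet's guide to Gorensteinness}, Adv. Math. \textbf{151} (2000), 313--345.

\bibitem[KRS]{KRS} D.~S. Keeler, D.~Rogalski and J.~T. Stafford, \emph{Na\"{\i}ve noncommutative blowing up}, Duke Math. J. \textbf{126} (2005), 491--546.

\bibitem[KWZ]{KWZ} E.~Kirkman, R.~Won and J.~J. Zhang, \emph{Weighted homological regularities}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[Lo]{Lo} M.~Lorenz, \emph{On Gelfand--Kirillov dimension and related topics}, J. Algebra \textbf{118} (1988), 423--437.

\bibitem[Lu]{Lu} V.~A. Lunts, \emph{Lefschetz fixed point theorems for Fourier--Mukai functors and DG algebras}, J. Algebra \textbf{356} (2012), 230--256.

\bibitem[Pi]{Pi} D.~Piontkovski, \emph{Linear equations over noncommutative graded rings}, J. Algebra \textbf{294} (2005), 346--372.

\bibitem[RS]{RS} D.~Rogalski and S.~J. Sierra, \emph{Some projective surfaces of GK-dimension 4}, Compos. Math. \textbf{148} (2012), 1195--1237.

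\bibitem[She]{She} J.~B. Shearer, \emph{A graded algebra with a non-rational Hilbert series}, J. Algebra \textbf{62} (1980), 228--231.

\bibitem[Shk]{Shk} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 1--32.

\bibitem[StZ]{StZ} D.~R. Stephenson and J.~J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem[Ta]{Ta} G.~Tabuada, \emph{Finite generation of the numerical Grothendieck group}, arXiv:1704.06252.

\bibitem[TV]{TV} G.~Tabuada and M.~Van den Bergh, \emph{Noncommutative motives of separable algebras}, Adv. Math. \textbf{303} (2016), 1122--1161.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997), 662--679.

\bibitem[YZ]{YZ} A.~Yekutieli and J.~J. Zhang, \emph{Rings with Auslander dualizing complexes}, J. Algebra \textbf{213} (1999), 1--51.

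\end{thebibliography}

\end{document}
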